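# The Width of the Inflationary Information Bottleneck: Counting universality classes and making predictions to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dias, Frazer and Westphal argued from the data processing theorem that inflation is an information bottleneck between ultraviolet parameters and observables. They explored this numerically in axion monodromy with one perturbative correction. We compute the width of the bottleneck for slow-roll models with an infinite tower of Wilson coefficients, observed through $\mathcal N$ cosmic-variance-limited modes. The number of couplings needed to label the universality classes is $(1+o(1))\ln\mathcal N/2\Lambda$, where $\Lambda$ is an explicit conformal modulus. For a broad class of priors, which may be correlated and non-Gaussian, the mutual information between theory and data is $(1+o(1))\,\mathbb E[1/8\Lambda]\ln^2\mathcal N$. For axion monodromy we prove non-asymptotic bounds to all perturbative orders. With the fiducial prior, all corrections beyond the first together transmit less than $0.01$ nats to $10^7$ modes. We also derive a prior-independent inequality that shows when the data force the first correction to be negative and non-negligible.

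## 1 Motivation

A model of inflation derived from string theory comes with infinitely many corrections whose coefficients are known only in order of magnitude. Its predictions are useful only if they survive this ignorance.

Dias, Frazer and Westphal [1] proposed treating the coefficients as random variables in a probabilistic graph. For two priors $\Pi,\Pi'$ on independent parameters $z_1,\dots,z_n$, the data processing theorem bounds the relative entropy of the predictions for data $Y$:

$$
D(\Pi_Y\Vert\Pi'_Y)\le\sum_{i=1}^nD(\Pi_{z_i}\Vert\Pi'_{z_i}).\tag{1.1}
$$

They interpreted this as a bottleneck that produces universality. Sampling axion monodromy [2, 3] with one correction term, they found little sensitivity to the prior on its coefficient. They also found that the correction is probably important in realisations that fit the data.

Eq. (1.1) does not say how much information is lost. For an infinite tower of identically distributed coefficients, its right-hand side diverges whenever the priors differ. The effect of the rest of the tower was left open in Ref. [1]. Later studies have sampled a tower truncated at twentieth order [5], and scanned an explicit compactification whose parameters largely collapse onto one combination [6]. These too concern particular priors or parameter ranges.

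In this work we replace Eq. (1.1) by matching upper and lower bounds, and we replace the numerical findings by inequalities that hold model by model. Table 1 summarises the results.

| Behaviour | Ref. [1] | This work |
|---|---|---|
| Universality classes | Identified numerically | Sharp count of relevant couplings (Theorem 1) |
| Information transmitted | Data processing inequality | Exact leading asymptotics (Theorem 2) |
| Higher corrections in monodromy | Not analysed | Explicit bound on the whole tower (Theorem 3) |
| Need for the first correction | Probable under a chosen prior | Prior-independent criterion, with sign and size (Theorem 4) |

*Table 1: Roadmap.*

We define the graph in §2 and state the general results in §3. We introduce axion monodromy in §4, treat its tree level in §5 and the full model in §6, and conclude in §7. The longer proofs are in the appendices.

We set $M_{\rm P}=1$ and measure information in nats. All results concern a single canonical field at leading order in slow roll. The letter $C$ denotes constants independent of $\mathcal N$.

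## 2 Adding the survey to the probabilistic graph

We consider potentials

$$
V(\phi)=V_t(\phi;\theta)+U\big(X(\phi;\theta)\big),\qquad U(x)=\sum_{n\ge2}c_nx^n .\tag{2.1}
$$

The tree-level parameters $\theta$ lie in a compact finite-dimensional box. The tree-level potential $V_t$ and the expansion parameter $X$ are smooth in $(\phi,\theta)$ on a fixed compact field interval, with $\partial_\phi X>0$. The cutoff is at $|X|=1$.

Label the observed modes by $s=\ln(k/k_{\min})\in[0,\Delta]$, and put $w=V'/V$. The deterministic edges of the graph are the slow-roll relations

$$
\frac{d\phi}{ds}=-w,\quad P_\zeta=\frac{V^3}{12\pi^2V'^2},\quad r=8w^2,\quad 1-n_s=3w^2-\frac{2V''}{V},\tag{2.2}
$$

with $\phi(0)=\phi_*$. A *model* is a point $z=(\theta,\phi_*,c_2,c_3,\dots)$. Its *window* is the interval $E(z)$ swept out by $X$ for $0\le s\le\Delta$.

Fix a constant $K$. A model is *admissible* if the padded interval $[\phi(\Delta)-K^{-1},\phi_*+K^{-1}]$ lies in the field interval, and on it

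$$
K^{-1}\le V,\,V'\le K,\qquad |V''|\le K,\qquad K^{-1}\le X\le1-K^{-1}.
$$

This says that the field keeps rolling and stays below the cutoff. The value of $K$ will drop out of the leading asymptotics.

Even an ideal survey sees only finitely many random modes, so we add one stochastic node. The data $Y$ are $\mathcal N$ independent pairs $(s_i,\zeta_i)$. Each $s_i$ has a fixed density $\varpi$ on $[0,\Delta]$, bounded away from zero, and $\zeta_i$ is a centred Gaussian of variance $P_\zeta(s_i)$.

For two models write $\delta(s)=\ln(P_\zeta/\tilde P_\zeta)$. Gaussian integration gives the relative entropy and the Hellinger affinity of their data distributions:

$$
D(z\Vert\tilde z)=\frac{\mathcal N}2\int\varpi\,(e^\delta-1-\delta)\,ds,\qquad
A(z,\tilde z)=\Big(\int\frac{\varpi\,ds}{\sqrt{\cosh(\delta/2)}}\Big)^{\mathcal N}.\tag{2.3}
$$

For admissible models $\delta$ is uniformly bounded, so

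$$
D(z\Vert\tilde z)\le C\mathcal N\Vert\delta\Vert_\infty^2,\qquad -\ln A(z,\tilde z)\ge C^{-1}\mathcal N\Vert\delta\Vert_2^2 .\tag{2.4}
$$

## 3 The width of the bottleneck

### 3.1 The diagnostic tools: summaries and conformal moduli

A *summary* is a function $Z(z)$ of the model. It labels universality classes if the predictions depend on the prior only through the distribution of $Z$. For any two priors,

$$
D(\Pi_Y\Vert\Pi'_Y)\le D(\Pi_Z\Vert\Pi'_Z)+\sup_{Z(z)=Z(\tilde z)}D(z\Vert\tilde z).\tag{3.1}
$$

To see this, bound the left-hand side by the relative entropy of the joint laws of $(Z,Y)$. Then apply the chain rule, and use joint convexity on the conditional term.

The size of the best summary is set by the geometry of the window. For $E=[a,b]\subset(0,1)$, the unit disc slit along $E$ is conformally equivalent to an annulus with ratio of radii $e^{\Lambda(E)}$, where [17]

$$
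\Lambda(E)=\mathfrak m\Big(\frac{b-a}{1-ab}\Big),\qquad
\mathfrak m(k)=\frac\pi2\,\frac{\mathbf K(\sqrt{1-k^2})}{\mathbf K(k)} .\tag{3.2}
$$

Here $\mathbf K$ is the complete elliptic integral of the first kind. The function $\mathfrak m$ is continuous and decreasing. It satisfies $\ln(1/k)<\mathfrak m(k)<\ln(4/k)$ and approaches the upper bound as $k\to0$.

### 3.2 Universality and a sharp transition

Let $z_0$ be an admissible model with bounded coefficients, and put $\Lambda=\Lambda(E(z_0))$. Let $\mathcal B_\rho$ be the set of models in which $\theta$, $\phi_*$ and every $c_n$ differ from their values in $z_0$ by at most $\rho$.

> **Theorem 1.** Fix $0<\varepsilon<1$. For every sufficiently small $\rho>0$, the following hold as $\mathcal N\to\infty$.
>
> (a) If $d\ge(1+\varepsilon)\ln\mathcal N/2\Lambda$, there is a linear summary $Z:\mathcal B_\rho\to\mathbb R^d$ such that all priors $\Pi,\Pi'$ on $\mathcal B_\rho$ satisfy
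> $$D(\Pi_Y\Vert\Pi'_Y)\le D(\Pi_Z\Vert\Pi'_Z)+C\mathcal N^{-\varepsilon/2}.$$
>
> (b) If $d\le(1-\varepsilon)\ln\mathcal N/2\Lambda$, then every continuous summary $Z:\mathcal B_\rho\to\mathbb R^d$ takes the same value on two models whose data distributions are at total variation distance $1-o(1)$.

Part (a) replaces the infinitely many terms of Eq. (1.1) by one $d$-dimensional marginal. Priors that agree on this marginal make indistinguishable predictions, even if they are mutually singular. Part (b) shows that no continuous reparameterisation reduces the count at leading order.

Asymptotically, each additional relevant coupling costs a factor $e^{2\Lambda}$ in the number of modes. For the window $[0.4,0.5]$ this factor is about $10^3$.

### 3.3 The information that gets through

Call a prior *regular* if it is supported on admissible models and

$$
\sup_n\mathbb E\,c_n^2<\infty,\qquad h(c_2,\dots,c_L\mid\theta)\ge-o(L^2)\quad(L\to\infty),\tag{3.3}
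$$

where $h$ is differential entropy. The coefficients may be correlated. The value $\phi_*$ may depend on the other parameters in any way, so no assumption about reheating is needed.

Independent, identically distributed coefficients with finite variance and entropy satisfy Eq. (3.3) if they are independent of $\theta$. This includes the fiducial prior of Ref. [1]. Eq. (3.3) also survives conditioning on any event of positive probability, such as admissibility (§B.2).

> **Theorem 2.** For every regular prior,
> $$\lim_{\mathcal N\to\infty}\frac{I(z;Y)}{\ln^2\mathcal N}=\mathbb E\left[\frac1{8\Lambda(E(z))}\right].\tag{3.4}$$

The width of the bottleneck is therefore itself universal. The tree-level potential and the distribution of the coefficients enter only through the location of the window.

The upper bound in Eq. (3.4) does not use the entropy condition. It therefore also covers factorially suppressed towers like those of Refs. [4, 5], when the kinetic term is canonical. Theorems 1 and 2 are proved in Appendices A and B.

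### 3.4 Overlaps with other fields of research

For a regular model with $d$ parameters, $I\sim\frac d2\ln\mathcal N$ [10]. Haussler and Opper [11] related mutual information in infinite dimensions to Hellinger metric entropy, and polylogarithmic upper bounds are known for smooth Gaussian process priors [12]. Our Eq. (B.2) is a version of the information inequalities of Refs. [11, 13].

The $\ln^2$ growth of the metric entropy of analytic functions, and its relation to conformal moduli, go back to Kolmogorov, Tikhomirov, Erokhin and Widom [8]. We borrow the use of Blaschke products and of the Borsuk–Ulam theorem from the theory of widths [9]. The closest work in physics is that of Quinn, Wilber, Townsend and Sethna [14], who used analyticity to bound the widths of sloppy models from above.

The slow-roll inversion in Lemma 1 is that of Hodges and Blumenthal [15]. Numerical reconstructions of the observable part of the potential include Ref. [18].

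To our knowledge, the two-sided laws for the inflationary map are new. That map is nonlinear, its window depends on the unknown coefficients, and the prior is constrained only by Eq. (3.3).

## 4 The test model: axion monodromy to all orders

Following Ref. [1], take

$$
V_t=V_0\big[(1+y)^{p/2}-1\big],\qquad y=\frac{\phi^2}{\mu^2},\qquad X=m^2\phi^2=\frac p2V_0y,\tag{4.1}
$$

with $0.1\le p\le2$ and $0.1\le\mu\le1$. We have fixed $m$ by matching $V_t$ at the origin. The fiducial prior has $c_n=\chi_nC_n$, where the two factors are independent centred Gaussians of standard deviations $200$ and $1$. As in the analysis of Ref. [1], instanton terms are omitted.

Inflation ends at a point $\phi_e$ where $w=\sqrt2$. The number of remaining e-folds is $N(\phi)=\int_{\phi_e}^\phi d\phi/w$, and the mode $s$ exits at $N=N_*-s$.

We will find $X<2\times10^{-6}$, so that $\Lambda>13$. Realistic surveys are then far from the asymptotic regime of §3, and explicit constants are needed. Our candidate summary and the corresponding truncation are

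$$
Z=(V_0,\mu,p,c_2,N_*),\qquad \bar V=V_t+c_2X^2 .
$$

Bars denote quantities computed from $\bar V$. We call $Z$ *viable* if the following three conditions hold.

1. The observed modes exit in the range $40\le N_*-\Delta<N_*\le60$.
2. $\bar V'>0$ on $(0,\phi_m]$, where $\bar N(\phi_m)=N_*+0.1$.
3. For $N_*-\Delta-0.1\le\bar N\le N_*+0.1$,

$$
\bar P_\zeta\le3\times10^{-9},\qquad \bar r\bar P_\zeta\le8\times10^{-11},\qquad \tfrac38\bar r\le1-\bar n_s\le0.05 .\tag{4.2}
$$

These are loose versions of the measured amplitude $2.1\times10^{-9}$ and of the current constraints $r<0.034$ and $n_s=0.9682\pm0.0032$ [7]. The lower bound on $1-\bar n_s$ is equivalent to $\bar V''\le0$. No separate bound on $c_2$ is imposed.

## 5 Warmup: a consistency relation at tree level

Eq. (2.2) gives

$$
T:=1-n_s-\frac r8=-2w' .
$$

For a monomial, $NT\simeq1$. We now bound the departure from this value for the flattened potential. Define

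$$
\ell=\ln(1+y),\qquad q=\phi w_t,\qquad\beta=-\frac{d\ln q}{d\ln\phi},\qquad N_t=\int_0^\phi\frac{d\phi}{w_t},\qquad \nu=\frac{2N_tw_t}{\phi}.
$$

Then $T_t=2(1+\beta)w_t/\phi$ and $N_tT_t=\nu(1+\beta)$. With $\psi=[1-(1+y)^{-p/2}]/p$,

$$
Q:=\frac1q=\Big(1+\frac1y\Big)\psi=\frac12\int_0^1\Big(\frac{1+\tau y}{1+y}\Big)^{p/2-1}d\tau .
$$

The integral shows that $Q$ is nondecreasing in $y$, running from $1/2$ to $1/p$. Combining this with $x^{-1}\le(1-e^{-x})^{-1}\le1+x^{-1}$ at $x=p\ell/2$, we obtain

$$
\beta\ge0,\quad p\le q\le\min\Big(2,\,p+\frac2\ell\Big),\quad
\nu=\frac{\int_0^yQ\,dy}{yQ}\le1,\quad N_t\le\frac{\mu^2(1+y)\ell}4 .\tag{5.1}
$$

Put $\omega=(1+y)^{-p/2}/2Q$. Differentiating $Q$ gives $\beta=2\omega-2/(1+y)$. Integration by parts and monotonicity give

$$
\int_0^y\psi\,dy=(1+y)\psi-\frac12\int_0^y\frac{dy}{(1+y)^{p/2}}\le yQ(1-\omega),\qquad
\int_0^y\frac\psi y\,dy=\int_0^y\frac{Q\,dy}{1+y}\le Q\ell .
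$$

Hence $\nu\le1-\omega+\ell/y$. The inequality $ab\le(a+2b)^2/8$ now eliminates $\omega$, and with it all dependence on $p$:

$$
N_tT_t\le\frac18\Big(3+\frac{2\ell}y-\frac2{1+y}\Big)^2 .\tag{5.2}
$$

The right-hand side is below $5/4$ at $y=32$, and decreases towards $9/8$ for larger $y$. For $y<32$, Eq. (5.1) gives $N_t<29$. Since $N\le N_t$, every tree-level model obeys $NT\le5/4$ whenever $N\ge29$.

## 6 Analysis of the full tower

### 6.1 Prior sensitivity beyond the first correction

Measure the size of the remaining tower by

$$
\chi=\sum_{n\ge3}\frac n3\,|c_n|\,(2\times10^{-6})^{n-3}.
$$

> **Theorem 3.** Let $Z$ be viable and $\chi\le10^4$. The full model and its truncation, compared at the same $N_*$, satisfy
> $$|\ln(P_\zeta/\bar P_\zeta)|\le3\times10^{-7}\chi,\qquad|\ln(r/\bar r)|\le3\times10^{-7}\chi\tag{6.1}$$
> for every observed mode. For any priors supported on such models, and for every $\mathcal N$,
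> $$I(c_3,c_4,\dots;Y\mid Z)\le2.3\times10^{-14}\,\mathcal N\;\mathbb E\chi^2,\tag{6.2}$$
> $${\rm TV}(\Pi_Y,\Pi'_Y)\le{\rm TV}(\Pi_Z,\Pi'_Z)+1.1\times10^{-7}\sqrt{\mathcal N}\,\big(\mathbb E_\Pi\chi+\mathbb E_{\Pi'}\chi\big).\tag{6.3}$$

Here TV is total variation distance. Some suppression of higher orders is expected from power counting [3]. The content of the theorem is a bound that is uniform over all viable parameters, including those where the first correction is large. The proof, in Appendix C, includes the shifts in the end of inflation and in the point of horizon exit.

For the fiducial prior, Minkowski's inequality gives $\mathbb E\chi^2\le201^2$. The cut $\chi\le10^4$ lies at about fifty standard deviations and only lowers this moment. For $\mathcal N=10^7$, roughly the number of CMB temperature modes up to multipole $3000$, we find

$$
I(c_3,c_4,\dots;Y\mid Z)<0.01\ \text{nats}.
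$$

Ref. [1] expected finitely many corrections to matter. Theorem 3 shows that one is enough at this precision, and that the five numbers $Z$ label the universality classes.

### 6.2 When observations require the first correction

Let

$$
S=-\frac{(c_2X^2)'}{\bar V'}
$$

be the slope removed by the first correction, in units of the total slope.

> **Theorem 4.** For every viable $Z$ and every observed mode,
> $$\bar N\Big(1-\bar n_s-\frac{\bar r}8\Big)\le\frac54+4\max(S,0).\tag{6.4}$$

The proof is in §C.4. A measured value of the left-hand side above $5/4$ forces $c_2<0$ and bounds the correction from below, whatever the prior. For a pivot scale at $\bar N=55$ and $\bar r\le0.034$,

$$
\bar n_s<0.973\quad\Longrightarrow\quad c_2<0\ \text{ and }\ S\ge13.75\,(0.973-\bar n_s).
$$

The central CMB value $n_s=0.9682$ requires $S\ge0.066$. A need for negative coefficients was seen numerically in a different monodromy model in Ref. [5].

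Present data do not firmly establish the premise. The threshold is $1.5\sigma$ above the CMB value, and it moves down for smaller $\bar N$. Adding DESI data gives $n_s=0.9728\pm0.0029$ [7], which sits almost exactly on the threshold.

### 6.3 Why the first coefficient looked universal

The insensitivity to $c_2$ reported in Ref. [1] was found with $V_0$ marginalised. There is an exact mechanism for it. Since

$$
\bar V/V_0=(1+y)^{p/2}-1+c_2V_0\,(py/2)^2,
$$

the tilt, the running and $r$ depend on $c_2$ and $V_0$ only through their product.

Suppose that $\ln V_0$ is independent of the other parameters and has density $f$. Rescaling $c_2$ by $e^\tau$ is equivalent to shifting $\ln V_0$ by $\tau$. By data processing, the law of these observables changes in total variation by at most

$$
\frac12\int|f(x+\tau)-f(x)|\,dx .
$$

For a log-flat prior over nineteen decades, doubling $c_2$ changes it by less than $0.016$. This screening relies on a broad distribution of $V_0$. It does not preserve $P_\zeta$, and it does not act on the sign of $c_2$, which is what Theorem 4 constrains.

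## 7 Conclusions

The inflationary bottleneck has a computable width. A survey of $\mathcal N$ modes asymptotically resolves $\ln\mathcal N/2\Lambda$ couplings and receives $\ln^2\mathcal N/8\Lambda$ nats, averaged over the prior. Both constants are exact.

In axion monodromy, the predictions of viable models are universal with respect to the whole perturbative tower beyond its first term, with an explicit error bound. The need for the first term can be tested by comparing $N(1-n_s-r/8)$ with $5/4$.

### Future directions

Our theorems are statements about the slow-roll map (2.2). Extending them to the exact mode equation remains open, and the constants in §3 could change. We have not obtained a rate of convergence in Theorem 2, and the constants in Theorems 3 and 4 are not optimised. Instanton modulations, higher-derivative terms and additional fields also lie outside the present analysis.

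## Appendix A: Stability and approximation

**Lemma 1.** Let $z,\tilde z$ be admissible, and let $E_\pm\subset(0,1)$ be compact intervals.

(i) If both windows lie in $E_+$, at least a fixed distance from its endpoints, then

$$
\Vert\delta\Vert_\infty\le C\Big(|\phi_*-\tilde\phi_*|+|\theta-\tilde\theta|\big(1+\Vert U\Vert_{C^2(E_+)}\big)+\Vert U-\tilde U\Vert_{C^1(E_+)}\Big).
$$

(ii) If $\theta=\tilde\theta$ and both windows contain $E_-$, then, with $V_*=V(\phi_*)$,

$$
\sup_{E_-}|U-\tilde U|\le C\big(\Vert\delta\Vert_2+|\phi_*-\tilde\phi_*|+|V_*-\tilde V_*|\big).
$$

*Proof.* In each part let $\eta$ denote the bracket on the right.

(i) Since $\delta$ is bounded, we may assume that $\eta$ is small. Along the trajectory $\tilde\phi(s)$, both $X(\tilde\phi;\theta)$ and $X(\tilde\phi;\tilde\theta)$ then lie in $E_+$. Hence $|V-\tilde V|+|V'-\tilde V'|\le C\eta$ there.

On the padded interval of $z$, the functions $w$ and $\ln P_\zeta$ are uniformly Lipschitz. As long as $|\phi-\tilde\phi|\le K^{-1}$, we therefore have

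$$
\Big|\frac{d}{ds}(\phi-\tilde\phi)\Big|\le C|\phi-\tilde\phi|+C\eta .
$$

Grönwall's inequality gives $|\phi-\tilde\phi|\le C\eta$, so for small $\eta$ this holds on all of $[0,\Delta]$. The bound on $\delta$ follows.

(ii) Eq. (2.2) implies

$$
\frac d{ds}\frac1V=\frac1{12\pi^2P_\zeta},\qquad\frac{d\phi}{ds}=-\sqrt{\frac V{12\pi^2P_\zeta}} .
$$

Integrating the first equation gives $|V(\phi(s))-\tilde V(\tilde\phi(s))|\le C\eta$. Integrating the second then gives $|\phi(s)-\tilde\phi(s)|\le C\eta$.

Any point of $E_-$ equals $X(\tilde\phi(s))$ for some $s$, and $\tilde\phi(s)$ also lies on the trajectory of $z$. Since $V'\le K$ there, $|V-\tilde V|\le C\eta$ at $\tilde\phi(s)$. The tree-level terms cancel. ∎

We need one classical result, Zolotarev's extremal problem in its form for Blaschke products [16]. Among Blaschke products $B$ of degree $n\ge1$, the minimum of $\max_E|B|$ is attained by one with all its zeros in $E$. The minimum equals $\sqrt{k_n}$, where $\mathfrak m(k_n)=2n\Lambda(E)$. In particular,

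$$
e^{-n\Lambda(E)}\le\min_B\max_E|B|\le2e^{-n\Lambda(E)}.\tag{A.1}
$$

Let $\mathcal H_R$ be the Hilbert space of real power series $f=\sum f_kx^k$ with $\Vert f\Vert_R^2=\sum f_k^2R^{2k}<\infty$.

**Lemma 2.** Let $E=[a,b]\subset(0,1)$ and $\Lambda=\Lambda(E)$.

(i) For each $0<\lambda<\Lambda$, there are $R\in(b,1)$ and an orthonormal basis $(e_j)_{j\ge1}$ of $\mathcal H_R$ such that

$$
\Vert f\Vert_{C^1(E)}^2\le C\sum_je^{-2\lambda j}\langle f,e_j\rangle^2 .
$$

(ii) For each $n$, there are $x_1,\dots,x_n\in E$ such that the matrix $G_{ij}=\sum_{k\ge2}(x_ix_j)^k$ satisfies

$$
\det G\ge a^{4n}e^{-\Lambda n^2},\qquad\lambda_{\min}(G)\ge a^4e^{-2\Lambda n}/n .
$$

*Proof.* (i) Choose $R$ so that $\lambda'=\Lambda(E/R)>\lambda$, and let $B$ be extremal of degree $n$ for $E/R$. On a subspace of codimension $n$ we can write $f(x)=B(x/R)g(x)$ with $\Vert g\Vert_R=\Vert f\Vert_R$. On that subspace, $\sup_E|f|\le Ce^{-\lambda'n}\Vert f\Vert_R$.

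For every $k$ we also have $\Vert f\Vert_{C^k(E)}\le C_k\Vert f\Vert_R$. The interpolation inequality

$$
\Vert f\Vert_{C^2}\le C_k\Vert f\Vert_{C^0}^{1-2/k}\Vert f\Vert_{C^k}^{2/k},
$$

with $k$ large, gives $\Vert f\Vert_{C^2(E)}\le Ce^{-\lambda n}\Vert f\Vert_R$ on the same subspace.

By the min–max principle, the injective map from $\mathcal H_R$ to the Sobolev space $W^{2,2}(E)$ has $j$th singular value at most $Ce^{-\lambda j}$. Take $e_j$ to be its right singular vectors, and use the embedding $W^{2,2}(E)\subset C^1(E)$.

(ii) Put $\varrho_{ij}=|x_i-x_j|/(1-x_ix_j)$, and choose the points to maximise $\prod_{i<j}\varrho_{ij}$. Then $\pi_i=\prod_{j\ne i}\varrho_{ij}$ is the maximum on $E$ of the modulus of a Blaschke product of degree $n-1$. By Eq. (A.1), $\pi_i\ge e^{-n\Lambda}$.

For $G^0_{ij}=1/(1-x_ix_j)$, Cauchy's determinant formula gives

$$
\det G^0=\prod_i\frac{\pi_i}{1-x_i^2},\qquad [(G^0)^{-1}]_{ii}=\frac{1-x_i^2}{\pi_i^2}.
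$$

Both claims follow from $G_{ij}=x_i^2G^0_{ij}x_j^2$ and $\lambda_{\min}(G^0)\ge1/{\rm tr}\,(G^0)^{-1}$. ∎

## Appendix B: Proofs of the bottleneck theorems

### B.1 Proof of Theorem 1

On the padded interval of $z_0$, the potential depends continuously in $C^2$ on the parameters, with the supremum norm on the coefficients. So for small $\rho$, all models in $\mathcal B_\rho$ are admissible with constant $2K$. Their windows contain a common interval $E_-$ and lie well inside a common interval $E_+$. Both $\Lambda_\pm=\Lambda(E_\pm)$ can be made as close to $\Lambda$ as we wish.

(a) Choose $\lambda<\Lambda_+$ with $(1+\varepsilon)\lambda\ge(1+\varepsilon/2)\Lambda$, and apply Lemma 2(i) to $E_+$. Let $Z$ consist of $\theta$, $\phi_*$ and $\langle U,e_j\rangle$ for $j\le d-\dim\theta-1$.

The norm $\Vert U\Vert_R$ is bounded on $\mathcal B_\rho$. By Lemma 1(i), models with equal $Z$ therefore have $\Vert\delta\Vert_\infty\le Ce^{-\lambda d}$. Eqs. (2.4) and (3.1) give the claim.

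(b) Take $\rho$ small enough that $(1-\varepsilon)\Lambda_-<\Lambda$. Apply Lemma 2(ii) to $E_-$ with $n=d+2$. The sequences $(x_i^k)_{k\ge2}$ span an $n$-dimensional subspace of $\ell^2$. Adding any $f$ from its sphere of radius $\rho$ to the coefficients of $z_0$ gives a model in $\mathcal B_\rho$.

The map $f\mapsto(Z,V_*)$ is continuous from this $(d+1)$-sphere to $\mathbb R^{d+1}$. By the Borsuk–Ulam theorem, it takes equal values at some pair $\pm f$.

If $f$ has coordinates $\mathbf a$ in the spanning set, its power series takes the values $G\mathbf a$ at the points $x_i$. Moreover,

$$
|G\mathbf a|^2\ge\lambda_{\min}(G)\,\mathbf a^{\sf T}G\mathbf a=\lambda_{\min}(G)\rho^2 .
$$

Lemma 1(ii) gives $\Vert\delta\Vert_2\ge e^{-\Lambda_-n}/Cn$ for the two models. Thus $\mathcal N\Vert\delta\Vert_2^2\to\infty$, and $A\to0$ by Eq. (2.4). The claim follows from ${\rm TV}\ge1-A$. ∎

### B.2 Proof of Theorem 2

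Write $\sigma=\mathcal N^{-1/2}$ and $t=\ln(1/\sigma)$.

**Localising the window.** Let $D_L$ be the relative entropy of the law of $(c_2,\dots,c_L)$ given $\theta$ with respect to the standard Gaussian, averaged over $\theta$. Given bounded second moments, the entropy condition in Eq. (3.3) is equivalent to $D_L=o(L^2)$.

Conditioning further on a discrete variable $J$ increases the average of $D_L$ by $I(c_2,\dots,c_L;J\mid\theta)\le H(J)$. Hence Eq. (3.3) is inherited by every event of positive probability.

Let $J$ record the endpoints of $E(z)$ on a fine, fixed, finite grid. Then

$$
I(z;Y\mid J)\le I(z;Y)\le I(z;Y\mid J)+H(J).
$$

In each cell the windows contain some $E_-$ and lie well inside some $E_+$, with endpoints a few grid spacings apart. We will show that within each cell

$$
\frac{t^2}{2\Lambda_-}-o(t^2)\le I(z;Y)\le\frac{t^2}{2\Lambda_+}+o(t^2).\tag{B.1}
$$

Admissible windows have lengths bounded below and stay away from $0$ and $1$, so $1/\Lambda$ is uniformly continuous on them. Averaging Eq. (B.1) over the cells, letting $\mathcal N\to\infty$ and then refining the grid gives Eq. (3.4).

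**Upper bound.** Fix $\lambda<\Lambda_+$, apply Lemma 2(i) to $E_+$, and put $n=\lceil t/\lambda\rceil$. Bounded second moments imply $\mathbb E\Vert U\Vert_R^2<\infty$. Let $Z$ consist of $\theta$, $\phi_*$ and $e^{-\lambda j}\langle U,e_j\rangle$ for $j\le n$, all rounded to a grid of spacing $\sigma$.

An integer random variable with mean absolute value $M$ has entropy at most $\ln(1+M)+C$. Therefore

$$
H(Z)\le\sum_{j\le n}\max(t-\lambda j,0)+O(t)=\frac{t^2}{2\lambda}+O(t).
$$

Let $\tilde z$ be a conditionally independent copy of $z$ given $Z$. Lemma 2(i) gives

$$
\Vert U-\tilde U\Vert_{C^1(E_+)}^2\le C\sigma^2\big(n+\Vert U-\tilde U\Vert_R^2\big).
$$

Convexity, Eq. (2.4) and Lemma 1(i) then give $I(z;Y\mid Z)\le\mathbb E\,D(z\Vert\tilde z)=O(t)$. Finally $I(z;Y)\le H(Z)+I(z;Y\mid Z)$, and we let $\lambda\uparrow\Lambda_+$.

**Lower bound, step 1: the data determine the potential.** Now let $Z=(\theta,W)$, where $W$ is $(\phi_*,V_*)$ rounded to spacing $\sigma$. Then $H(W)=O(t)$. Since $Z$ is a function of $z$,

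$$
I':=I(z;Y\mid Z)\le I(z;Y)=O(t^2).
$$

Draw $\tilde z$ from the posterior given $(Y,Z)$, conditionally independently of $z$, and call the joint law $\mathbb P$. Let $\mathbb Q$ be the law obtained by drawing $\tilde z$ from the prior given $Z$ instead. Then $D(\mathbb P\Vert\mathbb Q)=I'$. With $\mathcal L$ denoting the likelihood, define

$$
F=\frac12\ln\frac{\mathcal L(Y\mid\tilde z)}{\mathcal L(Y\mid z)}-\ln A(z,\tilde z).
$$

By the definition of the affinity, $\mathbb E_{\mathbb Q}e^F=1$. The Donsker–Varadhan inequality thus gives $\mathbb E_{\mathbb P}F\le I'$. Under $\mathbb P$ the two models are exchangeable given $(Y,Z)$, so the first term of $F$ has mean zero. Hence

$$
\mathbb E_{\mathbb P}[-\ln A(z,\tilde z)]\le I'.\tag{B.2}
$$

Eq. (2.4) and Lemma 1(ii) now give

$$
\mathbb E\sup_{E_-}|U-\tilde U|^2\le Ct^2\sigma^2.\tag{B.3}
$$

**Lower bound, step 2: the potential has large entropy.** Take the points of Lemma 2(ii) in $E_-=[a,b]$, with $n=\lfloor t/\Lambda_-\rfloor$. Let $M_{ik}=x_i^k$ for $2\le k\le L$, and put $\mathbf u=M(c_2,\dots,c_L)^{\sf T}$.

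The omitted tail of $U$ has second moment at most $Cb^{2L}$ at each point, and $\Vert G-MM^{\sf T}\Vert\le Cnb^{2L}$. Choose $L$ to be a sufficiently large constant multiple of $t$. Then $MM^{\sf T}\ge G/2$, and Eq. (B.3) gives $\mathbb E|u_i-\tilde u_i|^2\le Ct^2\sigma^2$.

The matrix $(MM^{\sf T})^{-1/2}M$ has orthonormal rows, so it maps a standard Gaussian to a standard Gaussian. By data processing, the law of $(MM^{\sf T})^{-1/2}\mathbf u$ given $Z$ has average relative entropy at most $D_L+H(W)=o(t^2)$ with respect to the standard Gaussian. Its conditional differential entropy is therefore at least $-o(t^2)$. It follows that

$$
h(\mathbf u\mid Z)\ge\tfrac12\ln\det(MM^{\sf T})-o(t^2)\ge-\tfrac12\Lambda_-n^2-o(t^2).
$$

The Gaussian maximum entropy bound gives $h(\mathbf u-\tilde{\mathbf u})\le-nt+O(n\ln t)$. Using data processing once more,

$$
I'\ge I(\mathbf u;\tilde{\mathbf u}\mid Z)\ge h(\mathbf u\mid Z)-h(\mathbf u-\tilde{\mathbf u})\ge nt-\tfrac12\Lambda_-n^2-o(t^2).
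$$

The right-hand side is $t^2/2\Lambda_--o(t^2)$, which completes Eq. (B.1). ∎

## Appendix C: Proofs for axion monodromy

Throughout, $Z$ is viable and $0<\phi\le\phi_m$. The symbols $q,\beta,\nu,N_t$ keep their tree-level meanings from §5.

### C.1 The shape of the truncated potential

Write $\bar V'=V_t'(1+v)$ and $\bar V=V_t(1+u)$. Then

$$
v=2c_2X(1+y)^{1-p/2},\qquad u=\frac{qv}4,\qquad S=-\frac v{1+v}.
$$

Their derivatives are $\phi u'=(4-q)u$ and $\phi v'=\kappa v$, where

$$
\kappa=3-\frac{\phi V_t''}{V_t'}=2+\frac{(2-p)y}{1+y}=4+\beta-q\in[2,4].
$$

In particular $|v|$ is nondecreasing. At $\phi_m$ we have $\bar V'>0$ and $\phi\bar V''/V_t'=3-\kappa+3v\le0$. Hence $-1<v\le1/3$ on the whole interval. Define

$$
\Gamma=-\frac{\phi\bar w'}{\bar w}=1+\beta-\frac{\kappa v}{1+v}+\frac{(4-q)u}{1+u}.
$$

Using $|u|\le|v|/2$ and $4-q\le\kappa\le4$, we find

$$
\begin{aligned}
c_2\le0:&\quad \bar w\le w_t,\qquad 1+\beta\le\Gamma\le1+\beta+4S,\\
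c_2\ge0:&\quad w_t\le\bar w\le\tfrac43w_t,\qquad\Gamma\ge1+\beta-\tfrac14\kappa\ge\tfrac14q .
\end{aligned}\tag{C.1}
$$

In both cases

$$
(1/\bar w)'=\frac{\Gamma}{\phi\bar w}\ge\frac3{16}.\tag{C.2}
$$

The end point $\bar\phi_e$ is therefore unique. Since $\phi\bar w\le8/3$, it satisfies $\bar\phi_e<2$.

### C.2 The size of the expansion parameter

**Field range.** Suppose $y_m>10^4$, so that $\phi_m>10$. On $[\phi_m/4,\phi_m]$ we then have $\phi>\bar\phi_e$ and $y>625$, so $q\le p+0.312$ by Eq. (5.1). Thus

$$
60.1\ge\int_{\phi_m/4}^{\phi_m}\frac{d\phi}{\bar w}\ge\frac{45}{128}\,\frac{\phi_m^2}{p+0.312}.
$$

Since $\mu\ge0.1$, in every case

$$
y_m\le\max\{10^4,\ 17100\,(p+0.312)\}.\tag{C.3}
$$

For a lower bound, note that $\kappa\ge2$ gives $\phi\bar V''\le3\bar V'-2V_t'$. Since $u\le1/6$ and $q\ge0.1$,

$$
\phi^2(1-\bar n_s)+6\phi\bar w\ge\frac{4q}{1+u}>0.34 .
$$

At $\phi_m$, Eq. (4.2) gives $1-\bar n_s\le0.05$ and $\bar w<0.13$. This forces $\phi_m>0.3$.

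**The ratio $X/\bar V$.** Let $\alpha=p/2-1\le0$, and let $\langle\cdot\rangle$ denote the average over $\tau\in[0,y]$. Since $v>-1$,

$$
\frac{\bar V}X\ge\frac{V_t-\phi V_t'/4}{X}=\big\langle(1+\tau)^\alpha\big\rangle-\tfrac12(1+y)^\alpha=:g(p,y).
$$

The function $g$ is nondecreasing in $p$, because $(1+\tau)^\alpha\ge(1+y)^\alpha$ and $\langle\ln(1+\tau)\rangle\ge\ell/2$. It is nonincreasing in $y$, because convexity of $(1+\tau)^\alpha$ gives

$$
y\,\partial_yg=(1+y)^\alpha-\tfrac12\alpha y(1+y)^{\alpha-1}-\big\langle(1+\tau)^\alpha\big\rangle\le0 .
$$

On each range of $p$, it is therefore enough to evaluate

$$
\frac1g\le\frac{py/2}{(1-p/4)\,y^{p/2}-1}
$$

at the smallest $p$ and at the largest $y$ allowed by Eq. (C.3). The denominator is positive at each of these points.

| Range of $p$ | Bound on $y_m$ | Bound on $X/\bar V$ |
|---|---|---|
| $[0.1,\,0.25]$ | $10^4$ | $918$ |
| $[0.25,\,0.6]$ | $15600$ | $914$ |
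| $[0.6,\,2]$ | $40000$ | $619$ |

If $y_m<2500$, the same formula at $p=0.1$ gives $X/\bar V<285$. Otherwise $\phi_m\ge5$. So at $\phi_m$,

$$
\frac{(X/\bar V)^3}{\phi}\le\max\Big\{\frac{285^3}{0.3},\frac{920^3}5\Big\}<1.6\times10^8.\tag{C.4}
$$

Eq. (4.2) gives $\bar V=\frac32\pi^2\bar r\bar P_\zeta<1.2\times10^{-9}$. Hence $X<2\times10^{-6}$.

### C.3 Proof of Theorem 3

By the definition of $\chi$,

$$
\Big|\frac{V'}{\bar V'}-1\Big|\le\frac{6\chi X^3}{\phi\bar V'}.
$$

The right-hand side is nondecreasing in $\phi$, because $\phi\bar V'/X^2=2(1+y)^\alpha/X+4c_2$ is positive and decreasing. At $\phi_m$, Eqs. (4.2) and (C.4) bound it by

$$
6\chi\,\frac{(X/\bar V)^3}\phi\,\bar V^{3/2}\sqrt{12\pi^2\bar P_\zeta}\le2.4\times10^{-8}\chi=:\gamma .
$$

Note that $\gamma\le2.4\times10^{-4}$. Integrating from the origin gives $|V/\bar V-1|\le\gamma$ as well. Both $w/\bar w$ and its inverse are therefore within $\gamma'=2\gamma/(1-\gamma)$ of one.

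By Eq. (C.2), any end point $\phi_e$ of the full model satisfies $|\phi_e-\bar\phi_e|\le16\gamma'/(3\sqrt2)$. Between the two end points, $1/w\le(1+\gamma')^2/\sqrt2$. This interval contributes at most $3\gamma'$ e-folds, so

$$
|N(\phi)-\bar N(\phi)|\le(60.1+3)\gamma'\le127\gamma<0.1 .
$$

Each observed mode of the full model thus exits at a field value where Eq. (4.2) applies. At equal field values, $\ln P_\zeta$ and $\ln r$ differ from their truncated values by at most $5\gamma/(1-\gamma)$. Moving to the exit point of the truncated model changes each by at most $0.05\times127\gamma$, because

$$
\frac{d\ln\bar P_\zeta}{d\bar N}=1-\bar n_s\in[0,0.05],\qquad-\frac{d\ln\bar r}{d\bar N}=\bar T\in[0,0.05].
$$

The total is at most $11.4\gamma\le3\times10^{-7}\chi$. This proves Eq. (6.1).

Since $|\delta|\le0.003$, Eq. (2.3) gives

$$
D(z\Vert\bar z)\le0.251\,\mathcal N\Vert\delta\Vert_\infty^2\le2.3\times10^{-14}\mathcal N\chi^2 .
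$$

The truncation $\bar z$ depends only on $Z$, so the conditional mutual information is at most $\mathbb E\,D(z\Vert\bar z)$. This is Eq. (6.2).

For Eq. (6.3), replace each model by its truncation under both priors. Pinsker's inequality bounds the two resulting errors. Data processing bounds the distance between the truncated predictions by ${\rm TV}(\Pi_Z,\Pi'_Z)$. ∎

### C.4 Proof of Theorem 4

Recall that $\bar T=2\bar w\Gamma/\phi$ and $\bar w=w_t(1+v)/(1+u)$.

**The case $c_2\ge0$.** Eq. (C.1) gives $\bar N\le N_t$. Since $\bar N\ge40$, we have $y\ge32$. Using $v\le1/3$ and $q\le2$,

$$
\begin{aligned}
(1+v)\Gamma-(1+u)(1+\beta)&=-(3-q)v-(1+\beta)u+\frac{(1+v)(4-q)u}{1+u}\\
&\le v\Big[-3+\frac{3q}4+\frac{q(4-q)}3\Big]\le0 .
\end{aligned}
$$

This says that $\bar T\le T_t$. Eq. (5.2) then gives $\bar N\bar T\le N_tT_t\le5/4$.

**The case $c_2<0$.** Since $\Gamma\ge1+\beta$, the ratio $w_t/\bar w$ is nondecreasing in $\phi$. Therefore

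$$
\bar N\le\frac{w_t}{\bar w}\,N_t\le(1+S)N_t .
$$

If $y\ge32$, Eqs. (5.1), (5.2) and (C.1) give

$$
\bar N\bar T\le\nu\Gamma\le\nu(1+\beta)+4S\le\tfrac54+4S .
$$

If $y<32$, then $N_t<29$, so $S\ge\bar N/29-1$. For $\bar N\ge40$ this implies $\frac54+4S\ge0.05\,\bar N\ge\bar N\bar T$. ∎
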